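# Near neighbors for symmetric norms: a short proof, with approximation O(log log d)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni, Nguyen, Nikolov, Razenshteyn and Waingarten proved that every symmetric norm in dimension $d=n^{o(1)}$ admits a near neighbor data structure with approximation $(\log\log n)^{O(1)}$, space $n^{1+o(1)}$ and query time $n^{o(1)}$. We give a short, self-contained proof. It analyzes one randomized binary tree, and uses no embeddings, no product-space theorems and no other data structure. It also improves the approximation to $O(\varepsilon^{-2}\log\log d)$ for space $d^{O(1)}n^{1+\varepsilon}$ and query time $d^{O(1)}n^{\varepsilon}$.

## 1. Introduction

A norm on $\mathbb R^d$ is *symmetric* if it is invariant under permutations and sign changes of the coordinates. In the *$c$-approximate near neighbor problem* ($c$-ANN), we preprocess a set $P\subset\mathbb R^d$ of $n$ points and a radius $r>0$. Given a query $q$ within distance $r$ of some point of $P$, we must return a point of $P$ within distance $cr$ of $q$. As usual, a coordinate occupies one word and arithmetic takes unit time. Logarithms are to base 2.

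### Previous results

The best previous result that I know of for all symmetric norms is due to Andoni, Nguyen, Nikolov, Razenshteyn and Waingarten [1, Theorems 1.1 and 5.3]. With space $d^{O(1)}n^{1+\varepsilon}$ and query time $d^{O(1)}n^\varepsilon$, they obtain approximation
$$O\big(\varepsilon^{-5}(\log\log n)^2\log\log d\big).$$
They ask whether this can be improved to $O(\log\log d)$, which is Indyk's bound for the special case $\ell_\infty$ [9].

Their proof has three stages.

1. It embeds the norm into an $\ell_\infty$-product of $\ell_1$-products of top-$k$ norms, using a polynomial-size net of sorted dual vectors.
2. It embeds each top-$k$ norm randomly into $\ell_\infty$ and invokes Indyk's data structure [9].
3. It combines these structures using Andoni's sum-product theorem [2] and Indyk's max-product theorem [10].

Chakrabarty and Swamy [7] later gave a simpler polynomial-size net of this kind. That shortens the first stage and leaves the other two in place. The results of [3, 4] for arbitrary norms have approximation at least logarithmic in $d$, so they do not imply the theorem of [1].

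### What is new

We replace all three stages by a direct argument, which proves a stronger statement.

**Theorem 1.** *Let $\|\cdot\|$ be a symmetric norm on $\mathbb R^d$, let $n\ge2$, and let $0<\varepsilon\le1$. There is a randomized $c$-ANN data structure with*
$$c=O(\varepsilon^{-2}\log\log 4d),\qquad \text{space } O(d^5n^{1+2\varepsilon}\log n),\qquad \text{query time } O(d^4n^{\varepsilon}\log n),$$
*where the constants are absolute. It never returns a point farther than $cr$ from the query. For each fixed query within distance $r$ of $P$, it returns a point with probability at least $0.95$.*

*Preprocessing takes time $(d/\varepsilon)^{O(1)}n^{1+2\varepsilon}\log n$ plus $O(d^2)$ evaluations of the norm. Queries do not evaluate the norm.*

Taking $\varepsilon=1/\log\log n$ gives the main theorem of [1].

**Corollary 2.** *If $d=n^{o(1)}$, every symmetric norm on $\mathbb R^d$ admits an ANN data structure with approximation $O((\log\log n)^3)$, space $n^{1+o(1)}$ and query time $n^{o(1)}$.*

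For fixed $\varepsilon$, applying Theorem 1 with $\varepsilon/3$ gives space $d^{O(1)}n^{1+\varepsilon}$, query time $d^{O(1)}n^\varepsilon$ and approximation $O(\varepsilon^{-2}\log\log d)$. This answers the question of [1] for every fixed $\varepsilon$. With the resource bounds of Corollary 2, the approximation can be taken to be $O(g(n)\log\log d)$ for any function $g(n)\to\infty$.

### Idea and credits

Guess the entries of ranks $1,2,4,8,\dots$ in the difference between the query and its neighbor, up to rounding. There are only $O(d^2)$ guesses. Each guess replaces the norm by $L\approx\log d$ conditions of the form "at most $k$ coordinates exceed $t$".

A tree enforces these conditions one at a time. If the current point set is spread out with respect to the current condition, we cut it along a random coordinate. Otherwise half of it lies in one cluster. The query then either discards that half, or settles the condition and moves on to the next one. Each condition costs a factor 2 in the space bound, and $2^L\le 2d$. This is why no product theorem is needed.

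Several ingredients are known, and we prove all that we use.

- The one-dimensional cut, the alternative "cut or cluster", and the weight $|S|^{1+\varepsilon}$ come from Indyk's $\ell_\infty$ tree [9].
- Guessing entries at geometrically spaced ranks is used by Chakrabarty and Swamy [7].
- Sampling coordinates to avoid a few bad ones appears in [8, 11]. Related randomized data-dependent trees appear in [3, 5, 12].
- The recursion "halve the set or drop a condition" follows the pattern of Bentley's multidimensional divide-and-conquer [6].

## 2. From the norm to counting coordinates

Rescale the norm and the points so that $\|e_1\|=1$ and $r=1$, where $e_1,\dots,e_d$ is the standard basis. Let $x^\downarrow$ list the absolute values of the coordinates of $x$ in nonincreasing order.

If $|x_i|\le|y_i|$ for all $i$, then $x$ is a convex combination of sign changes of $y$, so $\|x\|\le\|y\|$. Together with the triangle inequality, this gives $\|x\|_\infty\le\|x\|\le\|x\|_1$. Also, for every integer $a\ge1$,
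$$|x_i|\le |y_{\lceil i/a\rceil}|\ \text{ for all } i\quad\Longrightarrow\quad\|x\|\le a\|y\|. \tag{1}$$
To see this, split $x$ into $a$ vectors according to $i \bmod a$. Each is dominated coordinatewise, in absolute value, by a permutation of $y$.

Put $L=\lfloor\log d\rfloor+1$, so that $d<2^L\le2d$, and put $k_j=2^j-1$. A *profile* is a sequence $t_0\ge t_1\ge\dots\ge t_{L-1}$ with entries in $\{1,\frac12,\dots,2^{-L}\}$. The number of profiles is $\binom{2L}{L}\le4d^2$.

Given a profile $t$, define $v\in\mathbb R^d$ by $v_i=t_{\lfloor\log i\rfloor}$, and call $t$ *admissible* if $\|v\|\le6$. For integers $a,b\ge1$, define
$$K_j(a,b)=\{x\in\mathbb R^d:\ \text{at most } ak_j \text{ coordinates satisfy } |x_i|>bt_j\},$$
$$K^t(a,b)=\bigcap_{j=0}^{L-1}K_j(a,b).$$

**Lemma 3.**

(a) *If $\|z\|\le1$, then $z\in K^t(1,1)$ for some admissible profile $t$.*

(b) *If $t$ is admissible and $x\in K^t(a,b)$, then $\|x\|\le6ab$.*

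*Proof.* (a) Let $t_j$ be the least element of $\{1,\frac12,\dots,2^{-L}\}$ that is at least $z^\downarrow_{2^j}$. It exists because $\|z\|_\infty\le1$. Then $t$ is a profile and $z\in K^t(1,1)$. For $2^j\le i<2^{j+1}$ we have $\lceil i/2\rceil\le 2^j$, so
$$v_i=t_j\le 2z^\downarrow_{2^j}+\tfrac1d\le 2z^\downarrow_{\lceil i/2\rceil}+\tfrac1d .$$
The vector $2z^\downarrow+(\frac1d,\dots,\frac1d)$ has norm at most 3. Hence $\|v\|\le6$ by (1).

(b) Given $i$, let $h=\lceil i/a\rceil$ and $j=\lfloor\log h\rfloor$. Then $i>a(h-1)\ge ak_j$, so $x^\downarrow_i\le bt_j=bv_h$. By (1), $\|x\|\le ab\|v\|\le 6ab$. ∎

The tree below depends only on a profile and on $P$. The norm plays no part in it.

## 3. The tree

Fix a profile $t$, and set
$$A=\lceil8/\varepsilon\rceil,\qquad R=\lceil\varepsilon^{-1}\log\log4d\rceil,\qquad D=2R .$$
Since $1+\varepsilon\ge2^\varepsilon$, we have $(1+\varepsilon)^R\ge\log4d$.

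Write $B_j(\lambda)=K_j(\lambda A,\lambda D)$. These sets behave like balls:
$$B_j(\lambda)=-B_j(\lambda),\qquad B_j(\lambda)+B_j(\mu)\subseteq B_j(\lambda+\mu). \tag{2}$$
The inclusion holds because $|x_i+y_i|>(\lambda+\mu)Dt_j$ forces $|x_i|>\lambda Dt_j$ or $|y_i|>\mu Dt_j$.

Each node of the tree has a label $(S,j)$, with a set $S\subseteq P$ and a *level* $0\le j\le L$. The root is $(P,0)$. A query $q$ follows a single path down from the root. There are three kinds of node.

**Leaf.** If $S=\emptyset$ or $j=L$, the node is a leaf. If $S\neq\emptyset$, the leaf stores one point of $S$ and returns it. Otherwise it returns nothing.

At any other node, let $m$ be a coordinatewise median of $S$. Thus, for each $i$, at most half of the points $p\in S$ have $p_i>m_i$, and at most half have $p_i<m_i$.

**Cluster node.** If at least half of $S$ lies in $m+B_j(1)$, the two children are
$$\text{inner: }\big(S\cap(m+B_j(3)),\ j+1\big),\qquad \text{outer: }\big(S\setminus(m+B_j(1)),\ j\big).$$
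The query goes to the inner child if $q\in m+B_j(2)$, and to the outer child otherwise.

**Cut node.** In the remaining case, consider the $2d$ directions $\theta\in\{\pm e_1,\dots,\pm e_d\}$. Put $f_\theta(x)=\langle\theta,x-m\rangle/t_j$, and let $w_\theta$ be the fraction of $S$ on which $f_\theta>D$. Using fresh randomness, choose $\theta$ uniformly from
$$H=\{\theta:\ w_\theta\ge 1/(4d)\}.$$
Let $u_s$ be the fraction of $S$ on which $f_\theta>2s$. Take the least $s\in\{0,\dots,R-1\}$ with $u_s^{1+\varepsilon}\le u_{s+1}$. The children are $(S^+,j)$ and $(S^-,j)$, where
$$S^+=\{p\in S: f_\theta(p)>2s\},\qquad S^-=\{p\in S: f_\theta(p)\le2s+2\}.$$
The query goes to $S^+$ if $f_\theta(q)>2s+1$, and to $S^-$ otherwise.

The next lemma shows, in particular, that cut nodes are well defined.

**Lemma 4 (cuts).** *At a cut node,*
$$\sum_{\theta\in H}w_\theta>Ak_j/2, \tag{3}$$
*so $H\ne\emptyset$. For every $\theta\in H$, the index $s$ exists, and*
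$$|S^\pm|\le(1-w_\theta)|S|,\qquad |S^+|^{1+\varepsilon}+|S^-|^{1+\varepsilon}\le|S|^{1+\varepsilon}. \tag{4}$$

*Proof.* The sum of $w_\theta$ over all $2d$ directions is the average, over $p\in S$, of the number of coordinates with $|p_i-m_i|>Dt_j$. More than half of the points have at least $Ak_j+1$ such coordinates, so this sum exceeds $(Ak_j+1)/2$. The directions outside $H$ contribute at most $1/2$. This proves (3).

Let $\theta\in H$. We have $\frac12\ge u_0\ge u_1\ge\dots\ge u_R=w_\theta$. If $u_{s+1}<u_s^{1+\varepsilon}$ for all $s<R$, then
$$w_\theta=u_R<2^{-(1+\varepsilon)^R}\le 1/(4d),$$
a contradiction. So $s$ exists.

The children contain fractions $u_s\le\frac12\le1-w_\theta$ and $1-u_{s+1}\le1-w_\theta$ of $S$. Finally,
$$u_s^{1+\varepsilon}+(1-u_{s+1})^{1+\varepsilon}\le u_{s+1}+(1-u_{s+1})=1. \qquad ∎$$

## 4. Analysis of the tree

**Lemma 5 (size).** *For every outcome of the random choices, the tree has depth $O(d\log n)$, and the sum of $|S|$ over all nodes is $O(d^2n^{1+\varepsilon}\log n)$.*

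*Proof.* Sets only shrink along a path. Each step either increases the level, or multiplies $|S|$ by at most $1-1/(4d)$. This follows from (4) at a cut node, and an outer child has at most $|S|/2$ points. So the depth is at most $L+4d\ln n+1$.

Give the node $(S,j)$ the weight $2^{L-j}|S|^{1+\varepsilon}$. The two children of a node together weigh no more than the node. At a cut node this is (4). At a cluster node each child has at most half the weight, since the inner child has level $j+1$ and the outer child has at most half the points.

Hence the nodes at any one depth have total weight at most $2^Ln^{1+\varepsilon}\le2dn^{1+\varepsilon}$. Every node weighs at least $|S|$, so summing over the depths proves the claim. ∎

**Lemma 6 (answers are close).** *If the tree returns $p$ on query $q$, then $p-q\in K^t(5A,5D)$.*

*Proof.* The query reached level $L$. So, for each $j<L$, it entered the inner child of a cluster node of level $j$. If $m$ is the median at that node, then $q-m\in B_j(2)$. The point $p$ belongs to the set of that inner child, so $p-m\in B_j(3)$. By (2), $p-q\in B_j(5)=K_j(5A,5D)$. ∎

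**Lemma 7 (an answer is likely enough).** *Fix $q$, and suppose that $p^*-q\in K^t(1,1)$ for some $p^*\in P$. Then the tree returns a point with probability at least $n^{-\varepsilon}$.*

*Proof.* We show that if $p^*\in S$, the random subtree built from $(S,j)$ returns a point with probability at least $|S|^{-\varepsilon}$. We use induction on $|S|+L-j$, which decreases from parent to child. At a leaf the probability is 1.

*Cluster node.* Note that $p^*-q\in B_j(1)$, and apply (2). If $q-m\in B_j(2)$, then $p^*-m\in B_j(3)$. If $q-m\notin B_j(2)$, then $p^*-m\notin B_j(1)$. In both cases the query enters a child whose set contains $p^*$ and has at most $|S|$ points. The claim follows by induction.

*Cut node.* Call $\theta\in H$ *good* if $|f_\theta(p^*)-f_\theta(q)|\le1$. At most $k_j$ coordinates of $p^*-q$ exceed $t_j$ in absolute value, so all but at most $2k_j$ directions in $H$ are good.

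Suppose the chosen $\theta$ is good. If $f_\theta(q)>2s+1$, then $f_\theta(p^*)>2s$. Otherwise $f_\theta(p^*)\le2s+2$. So the query enters a child containing $p^*$. By induction and (4), that child returns a point with probability at least
$$\big((1-w_\theta)|S|\big)^{-\varepsilon}\ \ge\ \exp(\varepsilon w_\theta)\,|S|^{-\varepsilon}\ \ge\ (1+\varepsilon w_\theta)\,|S|^{-\varepsilon}.$$

Each number $1+\varepsilon w_\theta$ is at most 2. Using (3) and $\varepsilon A\ge8$, we get
$$\sum_{\theta\text{ good}}(1+\varepsilon w_\theta)\ \ge\ \sum_{\theta\in H}(1+\varepsilon w_\theta)-4k_j\ \ge\ |H|+\frac{\varepsilon Ak_j}{2}-4k_j\ \ge\ |H|.$$
Since $\theta$ is uniform in $H$, the success probability is at least $|S|^{-\varepsilon}$. ∎

## 5. Proof of Theorem 1

Find the admissible profiles using $O(d^2)$ evaluations of the norm. For each of them, build $\lceil3n^\varepsilon\rceil$ independent trees. This makes $O(d^2n^\varepsilon)$ trees in all. To answer a query, run it through every tree and output any point that is returned.

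**Approximation.** By Lemmas 6 and 3(b), every returned point $p$ satisfies
$$\|p-q\|\le6\cdot5A\cdot5D=O(\varepsilon^{-2}\log\log4d).$$

**Success probability.** Suppose $\|p^*-q\|\le1$ for some $p^*\in P$. By Lemma 3(a), $p^*-q\in K^t(1,1)$ for some admissible profile $t$. By Lemma 7, the trees for this profile all fail with probability at most
$$(1-n^{-\varepsilon})^{3n^\varepsilon}\le\exp(-3)<0.05.$$

**Resources.** Each tree is binary and its internal nodes have nonempty sets. So by Lemma 5 it has $O(d^2n^{1+\varepsilon}\log n)$ nodes and depth $O(d\log n)$.

The sets $S$ are discarded after preprocessing. A node keeps only its routing rule and child pointers, or its one point. It therefore takes $O(d)$ words to store and $O(d)$ time to visit. Over all trees, the space is $O(d^5n^{1+2\varepsilon}\log n)$ and the query time is $O(d^4n^\varepsilon\log n)$.

With linear-time median selection, an internal node is built in time $O((d+R)|S|)$. Lemma 5 then gives the stated preprocessing time. ∎
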